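\documentclass[1p,final]{elsarticle}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\cO}{{\mathcal{O}}}

\begin{document}

\begin{frontmatter}

\title{Isotropic Subspaces of Alternating Maps over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tur\'an problem for alternating maps asks for the largest integer $\alpha$ such that any $m$ alternating forms in $n$ variables have a common isotropic subspace of dimension $\alpha$. Buhler, Gupta and Harris solved it over algebraically closed fields. Over finite fields, where it governs the abelian subgroups of $p$-groups, it has remained open. We prove that $r\leq\alpha\leq\lfloor (r+1)^2/4\rfloor$ over every finite field, where $m\geq 2$ and $r=\lceil n/m\rceil$. This determines $\alpha$ for all $n\leq 2m+1$ and settles the case that corresponds to Mantel's theorem: for $n\geq5$, the least number of alternating forms on $\gf(q)^n$ without a common three-dimensional isotropic subspace is exactly $\lceil n/2\rceil$. The best earlier construction known to us uses $n-3$ forms, and $n-2$ forms are necessary over the complex numbers. Our forms are explicit. They also reduce by a constant factor the number of forms known to exclude isotropic subspaces of dimension $4,5,6,7,8$ or $10$.
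\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $F$ be a field, and let $V$ and $W$ be vector spaces over $F$ of dimensions $n$ and $m$. A bilinear map $B:V\times V\to W$ is \emph{alternating} if $B(x,x)=0$ for every $x\in V$. Once a basis of $W$ is chosen, such a map is the same thing as a list of $m$ alternating forms on $V$. A subspace $U\subseteq V$ is \emph{isotropic} if $B$ vanishes on $U\times U$. We write $\alpha(B)$ for the largest dimension of an isotropic subspace and put
$$
\alpha_F(n,m)=\min_B\alpha(B),
$$
where $B$ runs over all alternating maps $F^n\times F^n\to F^m$. For the finite field $F=\gf(q)$ we write $\alpha_q(n,m)$.

Isotropic subspaces are the linear counterpart of independent sets in graphs, with $n$ and $m$ in the roles of the numbers of vertices and edges. The determination of $\alpha_F(n,m)$ is therefore called the \emph{Tur\'an problem for alternating maps}; see \cite{Qiao} and \cite[Problem 1.1]{CXY}. The problem first arose over finite fields, because the abelian subgroups of a $p$-group of class two are described by the isotropic subspaces of its commutator map \cite{Ol}.

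A maximal isotropic subspace of dimension $k$ is cut out by $mk$ linear equations. Hence
\begin{eqnarray}\label{eqn-greedy}
\alpha_F(n,m)\geq\left\lceil\frac{n}{m+1}\right\rceil
\end{eqnarray}
over every field. In the other direction there is the following result of Ol'shanskii \cite{Ol} and of Buhler, Gupta and Harris \cite{BGH}.

\begin{lemma}[Ol'shanskii, Buhler-Gupta-Harris]\label{lem-BGH}
Let $m\geq2$. If $F$ is finite, then
\begin{eqnarray}\label{eqn-generic}
\alpha_F(n,m)\leq\left\lfloor\frac{2n+m}{m+2}\right\rfloor .
\end{eqnarray}
If $F$ is algebraically closed of characteristic different from $2$, then the two sides of (\ref{eqn-generic}) are equal.
\end{lemma}

We call (\ref{eqn-generic}) the \emph{generic bound}. For large $m$ it is about twice the bound (\ref{eqn-greedy}). Over finite fields this gap is understood for isotropic planes: when $m\geq2$, one has $\alpha_q(n,m)=1$ if and only if $n\leq m$; see Gow and Quinlan \cite{GQ}. The next question is how many forms are needed to exclude isotropic subspaces of dimension three. It corresponds to Mantel's theorem on graphs without three independent vertices. By (\ref{eqn-greedy}) at least $(n-2)/2$ forms are needed, and by (\ref{eqn-generic}) $n-2$ forms suffice. Eberhard and Sabatini \cite{ES} used a Poisson limit theorem to show that $n-3$ forms suffice over $\gf(p)$ for large $n$. Recently Chen, Xu and Ye \cite{CXY} extended the solution over algebraically closed fields to multilinear maps. We know of no earlier construction over a finite field that saves a positive proportion of the $n-2$ forms.

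This paper has two aims. One is to strengthen (\ref{eqn-greedy}) over finite fields. The other is to construct alternating maps that beat the generic bound. Together they give
$$
r\ \leq\ \alpha_q(n,m)\ \leq\ \left\lfloor\frac{(r+1)^2}{4}\right\rfloor,\qquad r=\left\lceil\frac nm\right\rceil,
$$
for every prime power $q$ and every $m\geq2$. It follows that the answer to the question above is exactly $\lceil n/2\rceil$ for all $q$ and all $n\geq5$. For $n=3m,4m,5m$ and large $m$, the generic values $6,8,10$ are lowered to $4,6,9$. We do not determine $\alpha_q(n,m)$ in general when $n\geq2m+2$.

Section \ref{sec-skew} collects what we need about skew polynomials. Section \ref{sec-condition} proves that the condition $n>(k-1)m$ forces an isotropic subspace of dimension $k$. Section \ref{sec-construction} contains the construction, the main theorem and an application to $p$-groups. Section \ref{sec-conclusion} describes what is left open.

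\section{Skew polynomials and their properties}\label{sec-skew}

From now on $F=\gf(q)$, $L=\gf(q^m)$, and $\sigma$ is the automorphism $x\mapsto x^q$ of $L$. It acts on vectors coordinatewise. The \emph{skew polynomial ring} $R=L[T;\sigma]$ of Ore \cite{Ore} consists of the finite sums $\sum_e c_eT^e$ with $c_e\in L$, multiplied according to the rule $Tc=\sigma(c)T$. Degrees add under multiplication, so $R$ has no zero divisors. The zero polynomial has degree $-\infty$. The formula
$$
\Big(\sum_e c_eT^e\Big)\cdot x=\sum_e c_e\,\sigma^e(x)
$$
makes $L$ a left $R$-module, and so matrices over $R$ act $F$-linearly on column vectors over $L$.

The first lemma is the standard description of linear maps by linearized polynomials.

\begin{lemma}\cite[Chapters 2 and 3]{LN}\label{lem-linearized}
Every $F$-linear map $L\to L$ has the form $x\mapsto f\cdot x$ for some $f\in R$ of degree less than $m$.
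\end{lemma}

The next two lemmas are forms of familiar facts on ranks and determinants over Ore domains. We prove them by counting.

\begin{lemma}\label{lem-leftright}
Let $M$ be an $r\times r$ matrix over $R$ such that $Mf\neq0$ for every nonzero column vector $f\in R^r$. Then $gM\neq0$ for every nonzero row vector $g\in R^r$.
\end{lemma}
\begin{proof}
Suppose that $gM=0$ and $g_l\neq0$. Let $a\geq0$ bound the degrees of the entries of $M$, and take an integer $t>(r-1)a$. There are $|L|^{rt}$ columns $f$ whose entries have degree less than $t$. For these columns, the list of entries $(Mf)_i$ with $i\neq l$ takes at most $|L|^{(r-1)(t+a)}<|L|^{rt}$ values. Subtracting two columns with the same list, we obtain $f\neq0$ such that $(Mf)_i=0$ for all $i\neq l$. Then
$$
0=gMf=g_l\,(Mf)_l .
$$
Since $R$ has no zero divisors, $(Mf)_l=0$. Thus $Mf=0$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{lem-kernel}
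Let $M$ be as in Lemma \ref{lem-leftright}, and suppose that the entries in its $i$-th column have degree at most $a_i$. Then the $F$-space
$
Z=\{u\in L^r: M\cdot u=0\}
$
has dimension at most $a_1+\cdots+a_r$.
\end{lemma}
\begin{proof}
Let $P$ be the set of rows $(f_1,\ldots,f_r)$ over $R$ with $\deg f_i<m+a_i$ for all $i$. It is a left $L$-space of dimension $rm+\sum_i a_i$. Define the $L$-linear map
$$
\varepsilon:P\longrightarrow\Hom_F(Z,L),\qquad \varepsilon(f_1,\ldots,f_r)(u)=\sum_{i=1}^r f_i\cdot u_i .
$$
Every $F$-linear map $Z\to L$ extends to $L^r$. Hence $\varepsilon$ is surjective by Lemma \ref{lem-linearized}.

If $g$ is a row whose entries have degree less than $m$, then $gM\in P$ and $\varepsilon(gM)=0$. By Lemma \ref{lem-leftright}, these rows $gM$ form an $L$-space of dimension $rm$. Therefore
$$
\dim_F Z=\dim_L\Hom_F(Z,L)\leq\dim_L P-rm=\sum_{i=1}^r a_i. \qedhere
$$
\end{proof}

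The last lemma of this section supplies the building blocks for Section \ref{sec-construction}. The polynomials in its proof have been studied in detail by Bluher \cite{Bluher}.

\begin{lemma}\label{lem-aniso}
For every $j\geq1$ and $d\in\{1,2\}$ there is an invertible $d\times d$ matrix $A$ over $L$ such that
\begin{eqnarray}\label{eqn-aniso}
\sigma^j(v)^{\top}Av\neq0\quad\mbox{for all nonzero }v\in L^d .
\end{eqnarray}
\end{lemma}
\begin{proof}
For $d=1$ take $A=(1)$. Now let $d=2$. The map $z\mapsto z^{q^j+1}+z$ sends both $0$ and $-1$ to $0$, so it is not surjective on the finite set $L$. Choose $\delta\in L$ such that $z^{q^j+1}+z+\delta$ has no root in $L$. Then $\delta\neq0$, and
$$
A=\begin{pmatrix}1&0\\1&\delta\end{pmatrix}
$$
is invertible. For $v=(v_1,v_2)^\top$ we have
$$
\sigma^j(v)^\top Av=v_1^{q^j+1}+v_1v_2^{q^j}+\delta v_2^{q^j+1}.
$$
If $v_2=0$, this equals $v_1^{q^j+1}$. Otherwise it equals $v_2^{q^j+1}(z^{q^j+1}+z+\delta)$ with $z=v_1/v_2$. In both cases it is nonzero when $v\neq0$.
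\end{proof}

\section{A sufficient condition for isotropic subspaces to exist}\label{sec-condition}

We now show that $m+1$ can be replaced by $m$ in (\ref{eqn-greedy}) over a finite field. An alternating map can be restricted to a hyperplane, and it can be extended by a vector orthogonal to everything. This gives
\begin{eqnarray}\label{eqn-monotone}
\alpha_q(n,m)\leq\alpha_q(n+1,m)\leq\alpha_q(n,m)+1 .
\end{eqnarray}

We begin with an elementary step. The use of the Pfaffian in its proof is well known; see, for example, \cite{Gow}.

\begin{lemma}\label{lem-step}
Let $n>m$. If $n$ is odd or $n<2m$, then
$$
\alpha_q(n,m)\geq1+\alpha_q(n-m,m).
$$
\end{lemma}
\begin{proof}
Let $B=(B_1,\ldots,B_m)$ be an alternating map on $F^n$. We claim that $\sum_i\lambda_iB_i$ is degenerate for some nonzero $\lambda\in F^m$. If $n$ is odd, every alternating form is degenerate. If $n$ is even and $n<2m$, the Pfaffian of $\sum_i\lambda_iB_i$ is a form of degree $n/2$ in $m>n/2$ variables. It has a nontrivial zero by Chevalley's theorem.

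Take $x\neq0$ in the radical of $\sum_i\lambda_iB_i$. The map $B(x,\cdot)$ has rank at most $m-1$. Its kernel $x^\perp$ therefore has dimension at least $n-m+1$, and it contains $x$. The map $B$ induces an alternating map on $x^\perp/Fx$, and the preimage of an isotropic subspace of this quotient is isotropic. The lemma now follows from (\ref{eqn-monotone}).
\end{proof}

Lemma \ref{lem-step} will cover the case of even $m$ and all the lower bounds in the exact results of this paper. For the remaining cases we use two known theorems. The first combines Esnault's theorem \cite{Esnault07} with the rational chain connectedness of Fano varieties \cite{Campana,KMM}. The latter implies Esnault's hypothesis that the $\ell$-adic cohomology in positive degrees is supported in codimension at least one; see \cite{Esnault03}. Results of this kind were applied to lines on cubic hypersurfaces in \cite{DLR}.

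\begin{lemma}\cite{Esnault07}\label{lem-Esnault}
Let $K$ be a finite extension of $\mathbb{Q}_p$ with ring of integers $\cO_K$ and residue field $\gf(q)$. Let $X$ be a smooth, projective, geometrically connected variety over $K$ with ample anticanonical bundle. Then every flat projective $\cO_K$-scheme with generic fibre $X$ has a $\gf(q)$-point in its special fibre.
\end{lemma}

The second is a special case of Bott's theorem. For a partition $\mu=(\mu_1\geq\cdots\geq\mu_k\geq0)$, let $\mathbb{S}_\mu$ denote the corresponding Schur functor.

\begin{lemma}\cite[Section 4.1]{Weyman}\label{lem-Bott}
Let $G$ be the Grassmannian of $k$-dimensional subspaces of an $n$-dimensional space in characteristic zero, and let $S$ be its tautological subbundle. If $i\geq1$ and $H^i(G,\mathbb{S}_\mu S)\neq0$, then there is an integer $t$ with $1\leq t\leq k$ such that $i=t(n-k)$ and $\mu_a\leq t$ for all $a>t$.
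\end{lemma}

\begin{theorem}\label{thm-lower}
Let $m\geq2$ and $k\geq 1$. If $n>(k-1)m$, then any $m$ alternating forms on $\gf(q)^n$ have a common isotropic subspace of dimension $k$. Equivalently,
$$
\alpha_q(n,m)\geq\lceil n/m\rceil .
$$
\end{theorem}
\begin{proof}
By (\ref{eqn-monotone}) we may assume that $n=(k-1)m+1$. The case $k=1$ is trivial, so let $k\geq2$.

\subsubsection*{Case 1: $m$ is even or $k\leq3$.}

If $m$ is even or $k=3$, then $n$ is odd. If $k=2$, then $n=m+1<2m$. So Lemma \ref{lem-step} applies, and the assertion follows by induction on $k$.

\subsubsection*{Case 2: $m\geq3$.}

In this case
\begin{eqnarray}\label{eqn-room}
n-k=(k-1)(m-1)>\frac{m(k-1)}{2}.
\end{eqnarray}
Let $K$ be the unramified extension of $\mathbb{Q}_p$ with residue field $\gf(q)$. Let $G$ be the Grassmannian of $k$-planes in $n$-space over $\cO_K$, let $S$ be its tautological subbundle, and put $E=(\Lambda^2S^*)^{\oplus m}$. A list of $m$ alternating forms defines a section of $E$ whose zero scheme consists of the common isotropic $k$-planes.

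These sections generate $E$. By Bertini's theorem in characteristic zero, the zero scheme of a general such section over $\overline K$ is either empty or smooth of codimension $m\binom k2$. The lifts to $\cO_K$ of the given forms are Zariski dense among all lists of forms. We may therefore choose a lift whose zero scheme $X\subseteq G_K$ has this property. Inequality (\ref{eqn-room}) says that $2n+m>k(m+2)$, so $X$ is nonempty by Lemma \ref{lem-BGH}. By adjunction, the canonical bundle of $X$ is
$$
\cO_X(m(k-1)-n)=\cO_X(-1).
$$
Thus the anticanonical bundle is ample.

We next show that $X$ is geometrically connected. By the Koszul resolution of $\cO_X$, the restriction map $K=H^0(G_K,\cO)\to H^0(X,\cO_X)$ is surjective provided that
\begin{eqnarray}\label{eqn-vanish}
H^i(G_K,\Lambda^iE^*)=0\quad\mbox{for all }i\geq1 .
\end{eqnarray}
The bundle $\Lambda^iE^*$ is a direct sum of bundles $\mathbb{S}_\mu S$. Each $\mu$ that occurs is a weight of $\Lambda^i((\Lambda^2K^k)^{\oplus m})$. In other words, $\mu$ is the degree sequence of a loopless multigraph on $\{1,\ldots,k\}$ with $i$ edges and with all multiplicities at most $m$.

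Suppose that $H^i(G_K,\mathbb{S}_\mu S)\neq0$, and let $t$ be given by Lemma \ref{lem-Bott}. At most $m\binom t2$ edges lie inside $\{1,\ldots,t\}$. Every other edge meets one of the $k-t$ remaining vertices, each of which has degree at most $t$. Hence $t(n-k)=i\leq m\binom t2+t(k-t)$, and so
$$
n-k\leq\frac{m(t-1)}2+(k-t)\leq\frac{m(k-1)}2 .
$$
This contradicts (\ref{eqn-room}). Thus (\ref{eqn-vanish}) holds, $H^0(X,\cO_X)=K$, and $X$ is geometrically connected.

The closure of $X$ in $G$ is flat and projective over $\cO_K$, and it lies in the zero scheme of the lifted section. By Lemma \ref{lem-Esnault} it has a $\gf(q)$-point. This point is a $k$-dimensional subspace of $\gf(q)^n$ on which the given forms vanish.
\end{proof}

\begin{rem}
Theorem \ref{thm-lower} fails for $m=1$, as a symplectic form shows. It also fails over the real numbers, since the imaginary part of the quaternion product $\bar xy$ is an alternating map $\mathbb{R}^4\times\mathbb{R}^4\to\mathbb{R}^3$ without isotropic planes.
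\end{rem}

\section{A family of alternating maps beating the generic bound}\label{sec-construction}

The maps in this section are assembled from expressions such as $x^{q^j}y-xy^{q^j}$, which appear in the work of Delsarte and Goethals \cite{DG}. We attach a different exponent $j$ to each pair of coordinates, so that leading terms from different pairs cannot cancel. Stacking anisotropic forms in this way is an old device \cite{Lang}. A related idea is used for sets with small line intersections in \cite{FT}.

\subsection{A general construction of alternating maps}

Fix $r\geq1$ and put $a_i=\lceil i/2\rceil$ for $1\leq i\leq r$. Then
\begin{eqnarray}\label{eqn-sum}
a_1+\cdots+a_r=1+1+2+2+\cdots=\left\lfloor\frac{(r+1)^2}4\right\rfloor .
\end{eqnarray}
For $1\leq j\leq a_r$, the indices $i$ with $a_i=j$ form the \emph{$j$-th block}. Each block has two elements, except that the last one is a singleton when $r$ is odd. We write $x^{(j)}$ for the part of a vector $x\in L^r$ that lies in the $j$-th block.

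By Lemma \ref{lem-aniso}, there is an invertible matrix $A_j$ of the size of the $j$-th block that satisfies (\ref{eqn-aniso}) with exponent $j$. Let $A=\diag(A_1,\ldots,A_{a_r})$. For $x\in L^r$ put
$$
x'=\big(\sigma^{a_1}(x_1),\ldots,\sigma^{a_r}(x_r)\big)^\top ,
$$
and define
\begin{eqnarray}\label{eqn-map}
H_r(x,y)=(x')^\top Ay,\qquad B_r(x,y)=H_r(x,y)-H_r(y,x).
\end{eqnarray}
Then $B_r:L^r\times L^r\to L$ is $F$-bilinear and alternating. It is thus a list of $m$ alternating forms on an $F$-space of dimension $rm$.

The map $B_r$ comes from a single symplectic form over $L$. On $L^r\times L^r$ consider
$$
\omega\big((x,w),(y,z)\big)=w^\top Ay-z^\top Ax .
$$
This form is $L$-bilinear and alternating. It is nondegenerate because $A$ is invertible, and
\begin{eqnarray}\label{eqn-pullback}
B_r(x,y)=\omega\big((x,x'),(y,y')\big).
\end{eqnarray}

\subsection{How large are the isotropic subspaces of these maps?}

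Let $\Delta=\diag(T^{a_1},\ldots,T^{a_r})$, so that $\Delta\cdot x=x'$. The following lemma is the heart of the construction.

\begin{lemma}\label{lem-key}
Let $C$ and $D$ be $r\times r$ matrices over $L$, and suppose that the subspace
$$
Y=\{(x,w)\in L^r\times L^r: Cx+Dw=0\}
$$
is isotropic for $\omega$. Then $(C+D\Delta)f\neq0$ for every nonzero column vector $f\in R^r$.
\end{lemma}
\begin{proof}
Suppose that $f\neq0$ and $(C+D\Delta)f=0$. Write
$$
f=\sum_e v_eT^e,\qquad \Delta f=\sum_e w_eT^e
$$
with $v_e,w_e\in L^r$, where $v_e=0$ for $e<0$. The multiplication rule of $R$ gives
\begin{eqnarray}\label{eqn-shift}
w_e^{(b)}=\sigma^b\big(v_{e-b}^{(b)}\big)\quad\mbox{for every block }b.
\end{eqnarray}
Comparing coefficients in $Cf+D\Delta f=0$, we see that $(v_e,w_e)\in Y$ for all $e$.

Let $N=\max_i(\deg f_i+a_i)$. Let $j$ be the smallest value of $a_i$ among the indices $i$ that attain this maximum. Every $a_i$ is positive, so $v_N=0$. Since $Y$ is isotropic, it follows that
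\begin{eqnarray}\label{eqn-lead}
0=\omega\big((v_N,w_N),(v_{N-j},w_{N-j})\big)=\sum_b\big(w_N^{(b)}\big)^\top A_b\,v_{N-j}^{(b)} .
\end{eqnarray}
We examine the terms of this sum.
\begin{itemize}
\item If $b<j$, then no index of the $b$-th block attains the maximum. Hence $v_{N-b}^{(b)}=0$, and $w_N^{(b)}=0$ by (\ref{eqn-shift}).
\item If $b>j$, then $\deg f_i\leq N-b<N-j$ for every $i$ in the $b$-th block. Hence $v_{N-j}^{(b)}=0$.
\item If $b=j$, then $v=v_{N-j}^{(j)}$ is nonzero by the choice of $j$, and $w_N^{(j)}=\sigma^j(v)$ by (\ref{eqn-shift}).
\end{itemize}
So the sum in (\ref{eqn-lead}) equals $\sigma^j(v)^\top A_jv$. This is nonzero by (\ref{eqn-aniso}), a contradiction.
\end{proof}

\begin{theorem}\label{thm-upper}
For every prime power $q$ and all $m,r\geq1$, the map $B_r$ of (\ref{eqn-map}) satisfies
$$
\alpha(B_r)\leq\left\lfloor\frac{(r+1)^2}4\right\rfloor .
$$
\end{theorem}
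\begin{proof}
Let $U\subseteq L^r$ be an $F$-subspace that is isotropic for $B_r$. By (\ref{eqn-pullback}), the $L$-span of the vectors $(u,u')$ with $u\in U$ is isotropic for $\omega$. As $\omega$ is a nondegenerate alternating form in dimension $2r$, this span is contained in an isotropic $L$-subspace $Y$ of dimension exactly $r$. Hence there are $r\times r$ matrices $C,D$ over $L$ such that $Y=\{(x,w):Cx+Dw=0\}$.

Put $M=C+D\Delta$. For every $u\in U$ we have
$$
M\cdot u=Cu+Du'=0 .
$$
The entries in the $i$-th column of $M$ have degree at most $a_i$. By Lemma \ref{lem-key}, $M$ satisfies the hypothesis of Lemma \ref{lem-kernel}. Therefore $\dim_FU\leq a_1+\cdots+a_r$, and (\ref{eqn-sum}) gives the stated bound.
\end{proof}

\subsection{Optimal maps without isotropic subspaces of dimension three}

We can now combine the two bounds.

\begin{theorem}\label{thm-main}
Let $q$ be a prime power, let $m\geq2$ and $n\geq1$, and put $r=\lceil n/m\rceil$. Then
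$$
r\leq\alpha_q(n,m)\leq\left\lfloor\frac{(r+1)^2}4\right\rfloor .
$$
Moreover, $\alpha_q(n,m)=\lceil n/m\rceil$ whenever $n\leq2m+1$.
\end{theorem}
\begin{proof}
The lower bound is Theorem \ref{thm-lower}. Since $n\leq rm$, the upper bound follows from (\ref{eqn-monotone}) and Theorem \ref{thm-upper}. The two bounds agree for $r=1$ and $r=2$. For $n=2m+1$ the lower bound is $3$, while (\ref{eqn-monotone}) gives $\alpha_q(2m+1,m)\leq\alpha_q(2m,m)+1=3$.
\end{proof}

The analogue of Mantel's theorem follows. Like the exact values in Theorem \ref{thm-main}, it uses only the elementary Case 1 of Theorem \ref{thm-lower}.

\begin{corollary}\label{cor-mantel}
Let $q$ be a prime power and $n\geq5$. The least number of alternating forms on $\gf(q)^n$ with no common isotropic subspace of dimension three is $\lceil n/2\rceil$.
\end{corollary}
\begin{proof}
A single form has an isotropic subspace of dimension $\lceil n/2\rceil\geq3$. For $m\geq2$, Theorem \ref{thm-main} shows that $\alpha_q(n,m)\leq2$ if and only if $n\leq2m$.
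\end{proof}

\begin{rem}
If $n=rm$ and $m\geq4r$, the generic bound equals $2r$. Table \ref{tab-1} compares it with Theorem \ref{thm-main}. The same comparison can be made in terms of the number of forms. To exclude isotropic subspaces of a fixed dimension $k$, the generic bound requires $2n/(k-1)+O(1)$ forms. Theorem \ref{thm-main} requires only $\lceil n/2\rceil$ forms for $k=3,4$, only $\lceil n/3\rceil$ for $k=5,6$, only $\lceil n/4\rceil$ for $k=7,8$, and only $\lceil n/5\rceil$ for $k=10$.
\end{rem}

\begin{table}[ht]
\centering
\caption{Bounds on $\alpha_q(rm,m)$ for $m\geq4r$}\label{tab-1}
\begin{tabular}{lccccc}
\hline
$r$ & $1$ & $2$ & $3$ & $4$ & $5$\\ \hline
Lower bound of Theorem \ref{thm-main} & $1$ & $2$ & $3$ & $4$ & $5$\\
Upper bound of Theorem \ref{thm-main} & $1$ & $2$ & $4$ & $6$ & $9$\\
Generic bound (\ref{eqn-generic}) & $2$ & $4$ & $6$ & $8$ & $10$\\
\hline
\end{tabular}
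\end{table}

In the language of groups our results read as follows.

\begin{corollary}\label{cor-groups}
Let $p$ be a prime and $m\geq2$.
\begin{itemize}
\item[(1)] For every $r\geq1$ there is a group of order $p^{(r+1)m}$ in which every abelian subgroup has order at most $p^{m+\lfloor(r+1)^2/4\rfloor}$.
\item[(2)] Let $\Gamma$ be a finite $p$-group with a central elementary abelian subgroup $Z$ of order $p^m$ such that $\Gamma/Z$ is elementary abelian. If $\Gamma$ has no abelian subgroup of order $p^{m+3}$, then $|\Gamma|\leq p^{3m}$. This bound is attained for all $p$ and $m$.
\end{itemize}
\end{corollary}
\begin{proof}
Take $q=p$ and give $L^r\times L$ the multiplication
$$
(x,a)(y,b)=(x+y,\ a+b+H_r(x,y)).
$$
This is a group law because $H_r$ is biadditive. Two elements $(x,a)$ and $(y,b)$ commute exactly when $B_r(x,y)=0$. An abelian subgroup therefore projects onto an isotropic subspace of $L^r$, with a kernel of order at most $p^m$. Part (1) now follows from Theorem \ref{thm-upper}.

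In part (2), the commutator induces an alternating map $\Gamma/Z\times\Gamma/Z\to Z$, and the preimage of an isotropic subspace is abelian. Theorem \ref{thm-lower} gives $|\Gamma/Z|\leq p^{2m}$. The group of part (1) with $r=2$ and $Z=\{0\}\times L$ attains the bound.
\end{proof}

We end the section with two explicit instances.

\begin{example}
Let $q=2$ and let $m$ be prime to $3$. The polynomial $z^3+z+1$ has no root in $\gf(2^m)$, so we may take $\delta=1$ in Lemma \ref{lem-aniso} for $j=1$. The resulting map on $\gf(2^m)^2$ is
$$
B_2(x,y)=x_1^2y_1+x_1y_1^2+x_2^2y_1+x_1y_2^2+x_2^2y_2+x_2y_2^2 .
$$
For $m=10$ it gives $10$ alternating forms on $\gf(2)^{20}$ with no common isotropic subspace of dimension three. No nine forms have this property, and the generic bound requires $18$.
\end{example}

\begin{example}
Take $m=10$ and $r=4$ in Corollary \ref{cor-groups}. For every prime $p$ we obtain a group of order $p^{50}$ whose abelian subgroups have order at most $p^{16}$. The best exponent that the generic bound gives for this order is
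$$
\min_{n+m=50}\left(m+\left\lfloor\frac{2n+m}{m+2}\right\rfloor\right)=17 .
$$
\end{example}

\section{Concluding remarks}\label{sec-conclusion}

We have solved the Tur\'an problem for alternating maps over every finite field in the range $n\leq2m+1$. In particular, about half as many forms are needed to exclude three-dimensional isotropic subspaces over $\gf(q)$ as over the complex numbers, however large $q$ is.

The general problem remains open. For isotropic subspaces of dimension four, Theorem \ref{thm-main} shows that the largest $n$ with $\alpha_q(n,m)\leq3$ lies between $2m+1$ and $3m$. For $r\geq6$ our upper bound is no better than the generic one, so it does not change the asymptotic constant in Ol'shanskii's theorem on abelian subgroups of $p$-groups.

The quadratic growth in $r$ comes from using each exponent $j$ for only two coordinates, and this restriction cannot be dropped. For $d\geq3$, the equation $\sigma^j(v)^\top Av=0$ is a system of $m$ quadratic forms in $dm>2m$ variables over $F$. It has a nonzero solution $v$ by Chevalley's theorem, and $Lv$ is then an isotropic subspace of dimension $m$. Another idea is needed to decide whether $\alpha_q(n,m)$ is asymptotic to $2n/m$ when both $m$ and $n/m$ tend to infinity.

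\end{document}
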